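\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\dist}{\operatorname{dist}}

\title[Selection of characteristics at the Osgood threshold]{Measure-preserving selection of solutions of ODEs \\ at the Osgood threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

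\begin{document}

\begin{abstract}
For every $d\geq2$ and every modulus of continuity $\omega$ violating Osgood's condition, we construct a divergence-free $u\in C^\infty([0,T],C^\omega(\T^d,\R^d))$ such that every measurable selection of solutions of $\dot X_t=u(t,X_t)$ sends the Lebesgue measure to a singular measure at all positive times. The range of moduli is optimal. For $d\geq3$ the field can be taken autonomous. In the plane, continuous autonomous divergence-free fields always have a measure-preserving selection, while H\"older fields that are affine in time may have no Regular Lagrangian Flow.
\end{abstract}

\maketitle

\section{Introduction}

We work on the torus $\T^d:=(\R/\Z)^d$, $d\geq2$, with its Lebesgue measure $\Leb^d$, also written $|\cdot|$. Fix $T>0$ and a continuous velocity field $u:[0,T]\times\T^d\to\R^d$ that is divergence-free in the sense of distributions, and consider
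\begin{align}\label{eq:ODE}
X(t,x)=x+\int_0^t u(s,X(s,x))\,ds,\qquad t\in[0,T].
\end{align}
Every initial point has at least one solution, and solutions can be chosen measurably in $x$. If $u$ is Lipschitz the choice is forced, and the maps $X_t:=X(t,\cdot)$ preserve $\Leb^d$. We ask how much regularity is needed for some choice to retain this property, or at least not to concentrate the measure.

\begin{definition}
A \emph{selection of characteristics} is a map $X:[0,T]\times\T^d\to\T^d$ such that each $X_t$ is Lebesgue measurable and \eqref{eq:ODE} holds for almost every $x$. It is \emph{measure-preserving} if $(X_t)_\sharp\Leb^d=\Leb^d$ for all $t$. It is a \emph{Regular Lagrangian Flow} if $(X_t)_\sharp\Leb^d\leq C\Leb^d$ for some $C$ and all $t$.
\end{definition}

Measure-preserving selections exist for Sobolev and $BV$ fields, by the theorems of DiPerna--Lions \cite{DL89} and Ambrosio \cite{Am04}. They also exist below one full derivative. Call \emph{modulus} a continuous, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$, and let $C^\omega$ be the space with norm $\|f\|_\infty+\sup_{x\neq y}|f(x)-f(y)|/\omega(|x-y|)$. If $u\in C_tC^\omega_x$ and Osgood's condition
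\begin{align}\label{eq:osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty
\end{align}
holds, then solutions are unique and the flow preserves $\Leb^d$.

In the negative direction, Kneuss and Neves \cite{KN18} found a bounded autonomous divergence-free field in $\R^3$ with no measure-preserving flow having the group property. Pappalettera \cite{Pa23} proved that for every $k\in\N$ and $\alpha\in(0,1)$ some divergence-free $u\in C^k_tC^\alpha_x$ has no measure-preserving selection at all. He left open whether the selections of his field are Regular Lagrangian Flows. See \cite{ABRV26,Pi26} for the related theory of generalized flows.

Two recent papers reach every modulus violating \eqref{eq:osgood}. Colombo and Kumar \cite{CK26} obtained non-uniqueness of trajectories on a set of positive measure for divergence-free fields in $C_tC^\omega_x$. Liss, Luan and Tan \cite{LLT26} obtained anomalous dissipation, and non-uniqueness of bounded solutions of the transport equation, for divergence-free fields in $L^\infty_tC^\omega_x$. The obstruction of \cite{Pa23} can be applied to the time reversal of their dissipating field, which is however discontinuous in time.

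We prove that the theorem of \cite{Pa23} holds with the optimal modulus and infinitely many time derivatives simultaneously, and with a stronger conclusion.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $\omega$ be a modulus violating \eqref{eq:osgood}. There is a divergence-free $u\in C^\infty([0,T],C^\omega(\T^d,\R^d))$, smooth on $(0,T]\times\T^d$, such that every selection of characteristics satisfies
\begin{align}\label{eq:singular}
(X_t)_\sharp\Leb^d\perp\Leb^d\qquad\mbox{for every }t\in(0,T].
\end{align}
\end{thm}

Whether the dependence on time can be removed altogether depends on the dimension.

\begin{thm}\label{thm:steady}
\begin{itemize}
\item[($i$)] Let $d\geq3$ and let $\omega$ be a modulus violating \eqref{eq:osgood}. There is an autonomous divergence-free $u\in C^\omega(\T^d,\R^d)$ all of whose selections satisfy \eqref{eq:singular}.
\item[($ii$)] Every continuous autonomous divergence-free field on $\T^2$ has a measure-preserving selection of characteristics.
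\end{itemize}
\end{thm}

In the H\"older scale, the positive result ($ii$) already fails for polynomials of degree one in time.

\begin{thm}\label{thm:affine}
There are divergence-free fields $u_0\in\bigcap_{\alpha<1}C^\alpha(\T^2,\R^2)$ and $u_1\in C^\infty(\T^2,\R^2)$ such that, for every selection of characteristics of $u(t,x)=u_0(x)+t\,u_1(x)$ and every $t\in(0,T]$, the measure $(X_t)_\sharp\Leb^2$ is not absolutely continuous.
\end{thm}

As in \cite{Pa23}, the obstruction is that the backward flow is well defined but not injective. The main difficulty is time regularity in the plane. Suppose that, as in the usual cascades, the motion at scale $2^{-n}$ is switched on and off in its own time interval. A $C^k_tC^\omega_x$ bound then leads to the requirement $\sum_n(2^{-n}/\omega(2^{-n}))^{1/(k+1)}<\infty$. For $k\geq1$ this is strictly stronger than the failure of \eqref{eq:osgood}.

We therefore switch on many scales at once, in disjoint vertical strips that we call stations, and keep them steady. A spatially constant velocity, small together with its time derivatives, carries most particles through the stations in the correct order. A conjugation close to the identity makes each station invisible to the particles that are only passing by.

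The use of random phases to separate particles goes back to Pierrehumbert \cite{Pie94}. Estimates on negative moments of the separation are standard in that setting \cite{BCZG23,CIRS25}, and randomly shifted cellular flows are studied in \cite{NS25}. Steps of constant strength, with averaging over a phase, are also the means by which \cite{LLT26} reaches the Osgood threshold.

Theorems \ref{thm:main} and \ref{thm:steady} give the following classification.

\begin{cor}
Let $d\geq2$, $k\in\N\cup\{\infty\}$, and let $\omega$ be a modulus. Every divergence-free field in $C^k([0,T],C^\omega(\T^d,\R^d))$ has a measure-preserving selection if and only if \eqref{eq:osgood} holds. Every autonomous divergence-free field in $C^\omega(\T^d,\R^d)$ has one if and only if \eqref{eq:osgood} holds or $d=2$. Both statements remain true with Regular Lagrangian Flows in place of measure-preserving selections.
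\end{cor}

We do not know the optimal modulus for planar fields that are analytic in time.

\section{A construction with rapidly switched vortices}\label{sec:switched}

In this section we build a planar field that separates nearby particles but has large time derivatives. These are removed in Section \ref{sec:smooth}.

\subsection{Backward flow}
We call a continuous divergence-free field $u$ \emph{backward unique} if two integral curves that meet at some time agree at all earlier times. For $s\leq t$, let $Y_{t,s}(x)$ be the position at time $s$ of the curve that passes through $x$ at time $t$. The Arzel\`a--Ascoli theorem gives the following stability property on compact time intervals.
\begin{itemize}
\item[(S)] For every $\varepsilon>0$ there is $\delta>0$ such that every integral curve $\gamma$ of a continuous field $u'$ with $\|u'-u\|_\infty\leq\delta$ satisfies $|\gamma(s)-Y_{t,s}(\gamma(t))|\leq\varepsilon$ for all $s\leq t$.
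\end{itemize}
Applying (S) to mollifications of $u$, we see that $Y_{t,s}$ is continuous and preserves $\Leb^d$.

\begin{definition}
A continuous measure-preserving map $Y:\T^d\to\T^d$ is \emph{collapsing} if every compact set on which $Y$ is injective is negligible.
\end{definition}

\begin{lem}\label{lem:collapsing}
\begin{itemize}
\item[($i$)] If $Y$ is collapsing and $Z,Z'$ are continuous and measure-preserving, then $Z'\circ Y\circ Z$ is collapsing.
\item[($ii$)] If $u$ is backward unique and $Y_{t,0}$ is collapsing, then $(X_t)_\sharp\Leb^d\perp\Leb^d$ for every selection $X$.
\end{itemize}
\end{lem}
\begin{proof}
($i$) If the composition is injective on a compact set $E$, then $Y$ is injective on $Z(E)$. Hence $|E|\leq|Z^{-1}(Z(E))|=|Z(E)|=0$.

($ii$) By Lusin's theorem, almost all of $\T^d$ is covered by countably many compact sets $E$ on which $X_t$ is continuous and $Y_{t,0}\circ X_t=\mathrm{id}$. Each $X_t(E)$ is a compact set on which $Y_{t,0}$ is injective, so it is negligible.
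\end{proof}

\begin{lem}\label{lem:criterion}
Let $F_N$ be random measure-preserving homeomorphisms of $\T^2$ such that $F_N^{-1}\to Y$ uniformly. Let $\mathcal Q_N$ be partitions of $\T^2$ into congruent rectangles whose diameter tends to $0$. Independently of the maps, choose a rectangle of $\mathcal Q_N$ uniformly, and then two independent uniform points $x_N,x_N'$ in it. If
\begin{align}\label{eq:tight}
\lim_{\delta\to0}\limsup_{N\to\infty}\PP\big(|F_N(x_N)-F_N(x_N')|\leq\delta\big)=0,
\end{align}
then $Y$ is almost surely collapsing.
\end{lem}
\begin{proof}
Let $f_N(\delta)$ be the probability in \eqref{eq:tight} conditioned on the maps. By Fatou's lemma, $\inf_{\delta>0}\liminf_Nf_N(\delta)=0$ almost surely. Fix such a realization and suppose that $Y$ is injective on a compact set $E$. The inverse of $Y|_E$ is uniformly continuous. So, given $\delta$, for large $N$ any two points of $E$ whose images under $F_N^{-1}$ lie in the same rectangle are within distance $\delta$. By Cauchy--Schwarz,
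\begin{align*}
f_N(\delta)\geq\sum_{R\in\mathcal Q_N}\frac{|R\cap F_N^{-1}(E)|^2}{|R|}\geq|E|^2 .
\end{align*}
Therefore $|E|=0$.
\end{proof}

\subsection{Randomly shifted vortices}
Let $Q:=(0,1)^2$ and $o:=(1/4,1/2)$. Fix a nonzero $\psi\in C_c^\infty((0,1/4))$ and set
\begin{align*}
V_0(x):=\nabla^\perp\big[\psi(|x-o|)\big],\qquad V:=V_0-V_0(\cdot-e_1/2),\qquad W:=\int_0^{1/2}V_0(\cdot-se_1)\,ds.
\end{align*}
The fields $V,W$ are divergence-free and compactly supported in $Q$, and $\partial_1W=V$. We extend them $\Z^2$-periodically.

\begin{lem}\label{lem:step}
There are $\eta,q\in(0,1)$ and $K\geq1$ with the following property. Let $\mathcal T\supset[0,1]$ be a compact interval, and let $a:\mathcal T\to[0,1]$ and $p:\mathcal T\to\R^2$ be continuous, with
\begin{align*}
a=1\ \mbox{ and }\ |p-p(0)|\leq\eta\ \mbox{ on }[0,1],\qquad\int_{\mathcal T\setminus[0,1]}a\leq\eta.
\end{align*}
Let $\zeta$ be uniform in $[0,1)^2$, and let $S_\zeta$ be the flow map across $\mathcal T$ of $\dot y=a(t)V(y+p(t)-\zeta)$. Then all trajectories have length at most $K$, and
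\begin{align*}
\EE\,|S_\zeta(y)-S_\zeta(y')|^{-1}\leq q\,|y-y'|^{-1}+K\qquad\mbox{for all }y\neq y'\in\R^2.
\end{align*}
\end{lem}
\begin{proof}
Let $S$ be the time-one map of $V$. We first show that for unit vectors $e$ the number $q_0:=\int_Q|DS(x)e|^{-1}dx$ does not depend on $e$ and is less than $1$. Outside the two discs of radius $1/4$ that carry the vortices, the integrand equals $1$. In each disc $S$ commutes with the rotations about the center, so the integral over the disc does not depend on $e$. We may thus average over $e$.

If $\det M=1$, the mean of $|Me|^{-2}$ over the unit circle is $1$, because $\{z:|Mz|\leq1\}$ has area $\pi$. Hence the mean of $|Me|^{-1}$ is at most $1$, with equality only if $M$ is a rotation. (This is an elementary relative of the Herman--Avila--Bochi formula \cite{AB02}.) If $DS$ were a rotation everywhere, $S$ would be an isometry fixing an open set, hence the identity. This is not the case, since the angular velocity $\psi'(\rho)/\rho$ is continuous and not constant. So $q_0<1$.

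By periodicity we may assume $p(0)=0$. Then $S_\zeta(y)=\tilde S(y-\zeta)+\zeta$, where $\tilde S$ is the flow map of $a(t)V(x+p(t))$. This field is bounded in $L^1_tC^2_x$ and differs from $\mathbf 1_{[0,1]}(t)V(x)$ by at most $C\eta$ in $L^1_tC^1_x$. Thus trajectories have length at most $C$, the map $\tilde S$ is $C$-bi-Lipschitz, and $\|D\tilde S-DS\|_\infty\leq C\eta$, with $C$ depending only on $V$. For $0<|z|\leq\eta$ we get
\begin{align*}
|\tilde S(x+z)-\tilde S(x)|\geq(1-C\eta)|DS(x)z|.
\end{align*}
Since $y-\zeta$ is uniform modulo $\Z^2$, the claim follows for $|y-y'|\leq\eta$, with $q:=q_0/(1-C\eta)<1$ for $\eta$ small. For $|y-y'|>\eta$ the expectation is at most $C/\eta$.
\end{proof}

\subsection{Scales}
Fix a modulus $\omega$ violating \eqref{eq:osgood}. The sequence $\Lambda_N:=2^N\omega(2^{-N})$, $N\geq0$, is nondecreasing, and $\sum_N\Lambda_N^{-1}<\infty$. Let $M_i:=\#\{N:\Lambda_N<4^i\}$. Then $\Lambda_{M_i}\geq4^i$ and $\sum_i4^{-i}M_i\leq\frac43\sum_N\Lambda_N^{-1}<\infty$. If a nondecreasing sequence of integers $m_i\geq0$ tends to infinity slowly enough, we still have $\sum_i4^{-i}M_{i+m_i}<\infty$. With $N_i:=M_{i+m_i}+2^{i+1}$ and $r_i:=2^{-N_i}$ we obtain
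\begin{align}\label{eq:scales}
r_i\leq2^{-2^i}r_{i-1},\qquad\frac{4^ir_i}{\omega(r_i)}\to0,\qquad\sum_i4^{-i}N_i<\infty.
\end{align}
Let $n_i$ be the least integer with $q^{n_i}\leq r_{i+1}/2$. Then $n_i\leq CN_{i+1}$, so $\sum_i4^{-i}n_i<\infty$. Finally set
\begin{align*}
g_i:=2^{i^2}r_i,\qquad h_i:=2^ig_i.
\end{align*}
The vortices of level $i$ will have size $r_i$, the stations will have width $h_i$, and $g_i$ is a safety margin. For large $i$, \eqref{eq:scales} gives
\begin{align}\label{eq:tail}
\sum_{l>i}8^lh_l\leq2^{-i}r_i,\qquad g_{i+1}\leq g_i/4,\qquad K\sum_{l\geq i}n_lr_l\leq g_i/4.
\end{align}
All these lengths are powers of $2$. In particular $4^ih_i$ divides both $h_{i-1}$ and $1$.

In the rest of the section we fix integers $I\leq J$, with $I$ larger than a constant depending only on $\omega$. Levels range over $\{I,\dots,J\}$. Constants do not depend on $I,J$ or on the level.

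\subsection{Dyadic clocks}
For $s\in\Sigma:=4^{-J}\Z\cap[0,1]$ define
\begin{align*}
[s]_i:=4^{-i}\lfloor4^is\rfloor,\qquad w_s:=\sum_{i=I}^Jh_i\lfloor4^is\rfloor.
\end{align*}
The fluid will be translated horizontally through the positions $w_s$. We now define functions $\xi_i:\T\to\T$ that advance like clocks under these translations and are nearly synchronized with each other.

An \emph{$i$-interval} is an interval $[mh_i,(m+1)h_i)\subset\T$ with $m\in\Z$. For $z\in\T$ let $\kappa_i(z):=4^{-i}\lfloor z/h_i\rfloor\in\T$. Set $\xi_I:=\kappa_I$, and for $i>I$ set
\begin{align*}
\xi_i:=\xi_{i-1}+d_i,\qquad\mbox{where }d_i\in[0,2^{-i})\mbox{ is the residue of }\kappa_i-\xi_{i-1}\mbox{ modulo }2^{-i}.
\end{align*}
Each $\xi_i$ is constant on $i$-intervals and takes values in $4^{-i}\Z/\Z$.

Define $\alpha_J:=0$ and $\beta_i:=\alpha_i+n_i4^{-i}$. For $i<J$, let $\alpha_i$ be the least multiple of $4^{-i}$ that is at least $\beta_{i+1}$. Then $\beta_I\leq\sum_{i\geq I}(n_i+1)4^{-i}\leq1/2$. A \emph{station of level $i$} is an $i$-interval on which $\xi_i\in[\alpha_i,\beta_i)$. A \emph{slot of level $i$} is an interval $[m4^{-i},(m+1)4^{-i})$ of values of $s$.

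We call $z\in\T$ \emph{good} if
\begin{itemize}
\item[($a$)] $\dist(z,h_i\Z)\geq10g_i$ for $I\leq i\leq J$;
\item[($b$)] $d_i(z)\leq2^{-i}-4^{1-i}$ for $I<i\leq J$;
\item[($c$)] $\xi_I(z)\in[\beta_I,1-2^{-I}]$.
\end{itemize}
The function $\xi_I$ is uniformly distributed on $4^{-I}\Z/\Z$. On each $(i-1)$-interval, $d_i$ is uniformly distributed on its $2^i$ possible values. So the points that are not good have measure at most
\begin{align*}
\varepsilon_I:=C2^{-I}+\sum_{i\geq I}(n_i+1)4^{-i},
\end{align*}
which tends to $0$ as $I\to\infty$.

\begin{lem}\label{lem:clock}
The stations are pairwise disjoint. For every good $z$ there are $\sigma_i\in4^{-i}\Z$ and $\sigma_i':=\sigma_i+n_i4^{-i}$, with
\begin{align*}
0<\sigma_J<\sigma_J'\leq\sigma_{J-1}<\dots\leq\sigma_I<\sigma_I'\leq1,
\end{align*}
such that the following holds for all $s\in\Sigma$.
\begin{itemize}
\item[($i$)] The point $z+w_s$ lies in a station of level $i$ if and only if $s\in[\sigma_i,\sigma_i')$. This station is constant on each of the $n_i$ slots of level $i$ that make up $[\sigma_i,\sigma'_i)$, and different slots give different stations.
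\item[($ii$)] Let $j(s):=\min\{i:\sigma_i\leq s\}$, with $j(s):=J$ if $s<\sigma_J$. Every station $P$, of any level $i$, satisfies
$\dist(z+w_s,\partial P)\geq9\max\{g_i,g_{j(s)}\}$.
\end{itemize}
\end{lem}
\begin{proof}
For $l>j$ we have $\xi_l-\xi_j\in[0,2^{-j})$ modulo $1$. On a station of level $l$ we therefore have $\xi_j\in(-2^{-j},\alpha_j)$ modulo $1$. It follows that
\begin{align}\label{eq:free}
\mbox{a $j$-interval on which }\xi_j\in[\alpha_j,1-2^{-j}]\mbox{ meets no station of level }l>j.
\end{align}
In particular the stations are disjoint.

Let $z$ be good. In $w_s$, the terms of level $l<i$ are multiples of $4^ih_i$, and those of level $l>i$ add up to at most $2^{-i}r_i$. By ($a$),
\begin{align}\label{eq:margin}
\dist(z+w_s,h_i\Z)\geq9g_i,\qquad\kappa_i(z+w_s)=\kappa_i(z)+[s]_i.
\end{align}
Moreover the $i$-interval containing $z+w_s$ depends only on $[s]_i$. We claim that
\begin{align}\label{eq:clock}
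\xi_i(z+w_s)=\xi_i(z)+[s]_i.
\end{align}
This holds for $i=I$. If it holds for $i-1$, then passing from $z$ to $z+w_s$ increases $\kappa_i-\xi_{i-1}$ by $[s]_i-[s]_{i-1}\in[0,4^{1-i})$. By ($b$), the residue $d_i$ increases by the same amount, which proves \eqref{eq:clock}.

Represent $\xi_i(z)$ in $[0,1)$. By ($c$), these numbers are nondecreasing in $i$ and satisfy $\beta_I\leq\xi_i(z)\leq1-2^{-i}$. Set $\sigma_i:=1+\alpha_i-\xi_i(z)$. The stated ordering follows from $\beta_{i+1}\leq\alpha_i$. The number $\xi_i(z)+[s]_i$ lies in $[\beta_I,2)$, so it belongs to $[\alpha_i,\beta_i)$ modulo $1$ exactly when $s\in[\sigma_i,\sigma_i')$. Different slots give different values of $\xi_i$. This proves ($i$).

For ($ii$), write $j=j(s)$. If $i\leq j$, then $g_i\geq g_j$ and we use \eqref{eq:margin} at level $i$. If $i>j$, then $s\geq\sigma_j$, so $\xi_j(z)+[s]_j-1\in[\alpha_j,1-2^{-j}]$. By \eqref{eq:free}, $P$ does not meet the $j$-interval containing $z+w_s$, and we use \eqref{eq:margin} at level $j$.
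\end{proof}

\subsection{The velocity field}
Let $G(\tau):=(\tau(1-\tau))^{-1/3}$ and $\phi:=c_0e^{-G}$ on $(0,1)$, where $c_0\geq1$ is chosen so that $\int_0^1\phi=1$. We define a smooth nondecreasing path $w:[0,4]\to\R$, with speed $c:=\dot w$, as follows.

The path rests at $w_0=0$ until time $1$. Then, for each $s\in\Sigma\setminus\{0\}$ in increasing order, it makes a \emph{jump} from $w_{s-4^{-J}}$ to $w_s$, and rests there for a time $4^{-J}$. The \emph{level} of this jump is the least $\ell\geq I$ with $4^\ell s\in\Z$. Its length is $\bar h_\ell:=\sum_{i=\ell}^Jh_i\in[h_\ell,2h_\ell]$. It lasts a time $8^{-\ell}$, and if it starts at time $t_*$ its speed is
\begin{align*}
c(t)=8^\ell\bar h_\ell\,\phi(8^\ell(t-t_*)).
\end{align*}
There are at most $4^\ell$ jumps of level $\ell$, so all this is over before time $3$. The last rest is extended until time $4$. By \eqref{eq:scales}, for every $k$ we have $\|c\|_{C^k}\to0$ as $I\to\infty$, uniformly in $J$.

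\begin{lem}\label{lem:speed}
For every level $i$:
\begin{itemize}
\item[($i$)] $c<g_i/2$ during the jumps of level $\ell>i$;
\item[($ii$)] in each jump, the set of times where $c<g_i$ has measure at most $C8^{-i}$;
\item[($iii$)] $|\partial_t^m\log c|\leq C_m2^{11im}$ on $\{c\geq g_i/2\}$, for every $m\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
Point ($i$) follows from \eqref{eq:tail}. Point ($ii$) is trivial for a jump of level $\ell\geq i$. If $\ell<i$, then $c<g_i$ implies $e^{-G}\leq g_i/r_{i-1}\leq2^{i^2-2^i}$. Hence $G\geq2^i/C$, that is, $\tau(1-\tau)\leq C8^{-i}$.

For ($iii$), the inequality $c\geq g_i/2$ forces $\ell\leq i$ and $\phi\geq r_i$. So $G\leq C+N_i\leq C4^i$. Since $|G^{(m)}|\leq C_mG^{1+3m}\leq C_mG^{4m}$, we get $|\partial_t^m\log c|\leq C_m8^{im}4^{4im}$.
\end{proof}

Give the stations $P$ independent shifts $\zeta_P$, uniform in $[0,1)^2$. If $P$ has level $i=i(P)$, its \emph{cells} are those squares $r_i(\zeta_P+m+Q)$, $m\in\Z^2$, that are contained in $P\times\T$. Define the smooth divergence-free field
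\begin{align*}
V_P(x):=4^ir_iV(x/r_i-\zeta_P)\ \mbox{ on the cells of }P,\qquad V_P:=0\ \mbox{ elsewhere}.
\end{align*}
Fix $\chi\in C_c^\infty((0,4),[0,1])$ equal to $1$ on $[1,3]$. Fix $\theta\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Set
\begin{align*}
\theta_i(t):=\theta(c(t)/g_i),\qquad a_i:=\chi-\theta_i\in[0,1],\qquad
\tilde b(t,x):=c(t)e_1+\sum_Pa_{i(P)}(t)V_P(x).
\end{align*}
Thus the stations of level $i$ are switched off whenever the speed is at least $g_i$.

\begin{prop}\label{prop:block}
Let $F$ be the flow map of $\tilde b$ from time $0$ to time $4$, and let $A:=\{x\in\T^2:x^1\mbox{ is good}\}$. The set $A$ is deterministic and $|A|\geq1-\varepsilon_I$. If $x\in A$ and $0<|x-x'|\leq g_{J+1}$, then $|F(x)-F(x')|\leq g_I$ and
\begin{align}\label{eq:block}
\EE\,\frac{r_I}{|F(x)-F(x')|}\leq\frac12\,\frac{r_{J+1}}{|x-x'|}+\frac{2K}{1-q}.
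\end{align}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:clock} with $z=x^1$. In the frame moving with $w(t)e_1$, the velocity is
\begin{align*}
B(t,y):=\sum_Pa_{i(P)}(t)V_P(y+w(t)e_1).
\end{align*}
Partition $[0,4]$ into intervals $\mathcal T_s$, $s\in\Sigma$, where $\mathcal T_s$ consists of the rest at $w_s$ and the adjacent halves of jumps. For $t\in\mathcal T_s$ and $y\in\R^2$, define a model field as follows. If $x^1+w_s$ lies in a station $P$, necessarily of level $j=j(s)$, let
\begin{align*}
\hat B(t,y):=a_j(t)\,4^jr_j\,V\big((y+w(t)e_1)/r_j-\zeta_P\big).
\end{align*}
Otherwise let $\hat B(t,y):=0$.

We claim that
\begin{align}\label{eq:model}
B(t,y)=\hat B(t,y)\qquad\mbox{for }t\in\mathcal T_s,\ |y-x|\leq2g_{j(s)}.
\end{align}
Indeed, let $P$ be any station, of level $i$, with $a_i(t)\neq0$. Then $c(t)<g_i$. Since $c$ is monotone on each half of a jump, $|w(t)-w_s|\leq g_i$. So $y^1+w(t)$ is within $3\max\{g_i,g_{j(s)}\}$ of $x^1+w_s$. By Lemma \ref{lem:clock}($ii$), these two points are both in $P$ or both outside $P$, and their distance from $\partial P$ exceeds $r_i$. This proves \eqref{eq:model}.

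Next we study the flow of $\hat B$. Consider a slot of level $j$ contained in $[\sigma_j,\sigma_j')$, and the union of the corresponding intervals $\mathcal T_s$. The slot contains neither $0$ nor $1$. So this union consists of half a jump, a \emph{core}, and another half jump. The core is made of $4^{J-j}$ rests and, for each $\ell>j$, at most $4^{\ell-j}$ jumps of level $\ell$. Its length is therefore between $4^{-j}$ and $4^{-j}+8^{-j}$.

On the core, $a_j=1$ by Lemma \ref{lem:speed}($i$), and $w$ varies by at most $2^{-j}r_j$. On the two half jumps, $\int a_j\leq C8^{-j}$ by Lemma \ref{lem:speed}($ii$). Measure time in units of $4^{-j}$ from the beginning of the core, and space in units of $r_j$. The flow of $\hat B$ across the slot is then of the form considered in Lemma \ref{lem:step}, because $C2^{-j}\leq\eta$.

The flow of $\hat B$ is thus a composition of $n_J$ such steps at level $J$, then $n_{J-1}$ steps at level $J-1$, and so on down to level $I$. Their shifts are independent by Lemma \ref{lem:clock}($i$). Let $\Delta$ be the distance between the trajectories of $\hat B$ that start at $x$ and $x'$. Conditioning on the earlier shifts, each step of level $j$ gives
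\begin{align*}
\EE[r_j/\Delta_{\rm after}]\leq q\,\EE[r_j/\Delta_{\rm before}]+K.
\end{align*}
Since $q^{n_j}r_j\leq r_{j+1}/2$, the $n_j$ steps of level $j$ together give
\begin{align*}
\EE[r_j/\Delta_{\rm after}]\leq\tfrac12\,\EE[r_{j+1}/\Delta_{\rm before}]+K/(1-q).
\end{align*}
Iterating from $j=J$ to $j=I$ yields \eqref{eq:block} for the flow of $\hat B$.

Up to the end of $\mathcal T_s$, only steps of level at least $j(s)$ have acted. By \eqref{eq:tail}, each trajectory has moved by at most $g_{j(s)}/4$. Both therefore stay within $g_{j(s)}/2$ of $x$, and by \eqref{eq:model} they are trajectories of $B$. Their final distance is at most $g_I$.
\end{proof}

\section{The time-smooth case}\label{sec:smooth}

The cutoffs $\theta_i$ vary far too quickly for $\tilde b$ to be small in $C^k_tC^\omega_x$. However, a steady field with a small primitive has little effect on particles that are swept quickly across it. As in classical averaging, we express this by a change of variables. It lets us leave the vortices on at all times without changing $F$.

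\begin{prop}\label{prop:smooth}
There is a smooth divergence-free field $b$ on $[0,4]\times\T^2$, vanishing near $t=0$ and $t=4$, whose flow map from time $0$ to time $4$ is $F$. For every $k$,
\begin{align*}
\|b\|_{C^k_tC^\omega_x}\to0\qquad\mbox{as }I\to\infty,
\end{align*}
uniformly in $J$ and in the shifts $\zeta_P$.
\end{prop}
\begin{proof}
Let $\Gamma_\mu$ be the flow of $W$ at time $\mu$. For a diffeomorphism $\Gamma$ and a field $U$, write $\Gamma_*U:=(D\Gamma\,U)\circ\Gamma^{-1}$. Since $\partial_1W=V$, Taylor's formula gives
\begin{align*}
(\Gamma_\mu)_*e_1=e_1+\mu V+\mu^2R_1(\mu,\cdot),\qquad(\Gamma_\mu)_*V=V+\mu R_2(\mu,\cdot),
\end{align*}
where $R_1,R_2$ are smooth and vanish outside the support of $W$.

Set $\mu_i:=4^ir_i\theta_i/c$, with $\mu_i:=0$ where $c\leq g_i/2$. On each cell of a station $P$ of level $i$, let $\Phi_t$ act as $\Gamma_{\mu_i(t)}$ in the coordinate $\bar x:=x/r_i-\zeta_P$. Outside the cells let $\Phi_t$ be the identity. This is a smooth family of measure-preserving diffeomorphisms, equal to the identity for $t\notin[1,3]$. Define
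\begin{align*}
b:=\partial_t\Phi_t\circ\Phi_t^{-1}+(\Phi_t)_*\tilde b.
\end{align*}
The flow of $b$ is the flow of $\tilde b$ followed by $\Phi_t$. So $b$ is divergence-free and its flow map at time $4$ is $F$.

Outside the cells, $b=ce_1$. On a cell of level $i$, we use $c\mu_i=4^ir_i\theta_i$ and $\theta_i+a_i=\chi$ to find
\begin{align}\label{eq:b}
b-ce_1&=r_i\mu_i'W+c\mu_iV+c\mu_i^2R_1+4^ir_ia_i(V+\mu_iR_2)\nonumber\\
&=4^ir_i\big[\chi V+4^{-i}\mu_i'W+\theta_i\mu_iR_1+a_i\mu_iR_2\big].
\end{align}
Here $V,W$ are evaluated at $\bar x$, and $R_1,R_2$ at $(\mu_i,\bar x)$.

The functions $f_1(\lambda):=\theta(e^\lambda)$ and $f_2(\lambda):=e^{-\lambda}f_1(\lambda)$ are bounded with all their derivatives, and
\begin{align*}
\theta_i=f_1(\log(c/g_i)),\qquad\mu_i=4^i2^{-i^2}f_2(\log(c/g_i)).
\end{align*}
By Lemma \ref{lem:speed}($iii$), for all $m\geq0$,
\begin{align*}
|\partial_t^m\theta_i|\leq C_m2^{11im},\qquad|\partial_t^m\mu_i|\leq C_m2^{2i+11im-i^2}.
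\end{align*}
Each of the last three terms in \eqref{eq:b} contains a factor $\mu_i$ or $\mu_i'$, and $2^{-i^2}$ beats every exponential in $i$. So the bracket is bounded in $C^k_tC^1_{\bar x}$ by a constant $C_k$ independent of $i$.

Let $m\leq k$, and let $f$ be the restriction of $\partial_t^m(b-ce_1)(t,\cdot)$ to one cell of level $i$, extended by zero. It is smooth, with $|f|\leq C_k4^ir_i$ and $|\nabla f|\leq C_k4^i$. Since $\omega$ is concave and nondecreasing,
\begin{align*}
|f(x)-f(y)|\leq C_k4^i\min\{|x-y|,r_i\}\leq C_k\frac{4^ir_i}{\omega(r_i)}\,\omega(|x-y|).
\end{align*}
The cells are disjoint, so at most two of them matter for a given pair $x,y$. Hence
\begin{align*}
\|b\|_{C^k_tC^\omega_x}\leq\|c\|_{C^k}+C_k\sup_{i\geq I}\frac{4^ir_i}{\omega(r_i)},
\end{align*}
which tends to $0$ by \eqref{eq:scales}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let first $d=2$, and set $t_n:=2^{-n}T$. For a sequence $I_0<I_1<\dots$, let $b_n$ and $A_n$ be given by Propositions \ref{prop:smooth} and \ref{prop:block} with $I=I_n$ and $J=I_{n+1}-1$. We use independent shifts for different $n$. Define $u(0,\cdot):=0$ and
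\begin{align*}
u(t,x):=\frac4{t_{n+1}}\,b_n\Big(\frac{4(t-t_{n+1})}{t_{n+1}},x\Big),\qquad t\in[t_{n+1},t_n].
\end{align*}
The bounds are uniform in $J$. So we can choose the sequence $(I_n)$ deterministically in such a way that $\varepsilon_{I_n}\leq2^{-n}$ and the $C^n_tC^\omega_x$ norm of $u$ on $[t_{n+1},t_n]$ is at most $2^{-n}$. Then $u$ is smooth for $t>0$, and all its time derivatives tend to $0$ in $C^\omega$ as $t\downarrow0$. Thus $u\in C^\infty([0,T],C^\omega)$, and $u$ is backward unique.

We apply Lemma \ref{lem:criterion} to the flow maps $F_N$ from time $t_N$ to time $T$, with $\mathcal Q_N$ the grid of squares of side $r_{I_N}$. Since $u$ is bounded, $F_N^{-1}\to Y_{T,0}$ uniformly. Fix $N$. For $m\leq N$, let $x_m,x_m'$ be the positions at time $t_m$ of the particles that are at $x_N,x_N'$ at time $t_N$.

Let $\Omega_m$ be the event that $x_{l+1}\in A_l$ for all $m\leq l<N$. Each $x_l$ is uniformly distributed, so $\PP(\Omega_m^c)\leq2^{1-m}$. By Proposition \ref{prop:block} and downward induction, $|x_m-x_m'|\leq g_{I_m}$ on $\Omega_m$. Set
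\begin{align*}
D_m:=\EE\Big[\mathbf 1_{\Omega_m}\frac{r_{I_m}}{|x_m-x_m'|}\Big].
\end{align*}
We have $D_N\leq C$, because $|z|^{-1}$ is locally integrable in the plane. The shifts of $b_m$ are independent of $(\Omega_m,x_{m+1},x_{m+1}')$, and $\Omega_m\subset\Omega_{m+1}$. So \eqref{eq:block} gives $D_m\leq\frac12D_{m+1}+2K/(1-q)$. Hence $D_m\leq C$ for all $m\leq N$, with $C$ independent of $N$.

The map $Y_{T,t_m}$ has Lipschitz constant at most $L_m$, for a deterministic $L_m$. Therefore
\begin{align*}
\PP\big(|F_N(x_N)-F_N(x_N')|\leq\delta\big)\leq2^{1-m}+CL_m\delta/r_{I_m}\qquad\mbox{for }N\geq m.
\end{align*}
Letting $N\to\infty$, then $\delta\to0$, then $m\to\infty$, we obtain \eqref{eq:tight}.

Fix a realization for which $Y_{T,0}$ is collapsing. For every $t>0$, the map $Y_{t,0}=Y_{T,0}\circ Y_{T,t}^{-1}$ is collapsing as well, and Lemma \ref{lem:collapsing} gives \eqref{eq:singular}. If $d>2$, take the field $(u(t,x^1,x^2),0)$. Its backward flow $Y_{t,0}\times\mathrm{id}$ is collapsing by Fubini's theorem. \qed

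\begin{rmk}
The same field makes bounded solutions of the transport equation non-unique, so the non-uniqueness theorem of \cite{LLT26} holds in $C^\infty_tC^\omega_x$. Indeed, $Y:=Y_{T,0}$ is not injective on any set of full measure. So some bounded $f$ differs from its conditional expectation $\EE[f\,|\,Y]$ with respect to $\Leb^d$. Set $\rho_T:=f-\EE[f\,|\,Y]$ and $\rho_t:=\rho_T\circ Y_{T,t}^{-1}$. This is a nonzero bounded solution for $t>0$. For continuous $\varphi$ we have $\int\rho_t\varphi\to\int\rho_T\,\varphi\circ Y=0$ as $t\downarrow0$.
\end{rmk}

\section{The autonomous case}

For $d\geq3$ we use the familiar device of turning time into a space coordinate. To obtain \eqref{eq:singular} for almost every particle and every $t>0$, we need a planar field whose singular times are dense. We begin by showing that a singular time survives later perturbations.

\begin{lem}\label{lem:stable}
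Let $v$ be continuous and divergence-free on $[s,s']\times\T^2$ and smooth for $t>s$. Suppose that $Y_{s',s}$ is collapsing. There is a function $\delta:(s,s']\to(0,\infty)$, bounded away from zero on compact subsets, with the following property. If $\tilde v$ is continuous, divergence-free and backward unique, and $\|\tilde v(t)-v(t)\|_\infty\leq\delta(t)$ on $(s,s']$, then its backward flow $\tilde Y_{s',s}$ is collapsing.
\end{lem}
\begin{proof}
Fix $s'=\tau_0>\tau_1>\dots\downarrow s$, and set $\Psi_m:=Y_{s',\tau_m}^{-1}\circ\tilde Y_{s',\tau_m}$. Then
\begin{align*}
\|\Psi_{m+1}-\Psi_m\|_\infty\leq\operatorname{Lip}\big(Y_{s',\tau_{m+1}}^{-1}\big)\,\|\tilde Y_{\tau_m,\tau_{m+1}}-Y_{\tau_m,\tau_{m+1}}\|_\infty.
\end{align*}
By Gronwall's lemma, this is at most $2^{-m}$ if $\delta$ is a small enough constant on $(\tau_{m+1},\tau_m]$. So $\Psi_m$ converges uniformly to a continuous measure-preserving map $\Psi$. Passing to the limit in $\tilde Y_{s',\tau_m}=Y_{s',\tau_m}\circ\Psi_m$ gives $\tilde Y_{s',s}=Y_{s',s}\circ\Psi$. We conclude by Lemma \ref{lem:collapsing}($i$).
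\end{proof}

\subsection{Proof of Theorem \ref{thm:steady}($i$)}
Let $z$ be the planar field constructed above with $T=1$. Let $z_m$ equal $z$ for $0\leq t\leq2^{-m}$ and $0$ at all other times. Then $z_m$ is smooth for $t\neq0$, and its backward flow from any positive time to time $0$ is collapsing. Its $C^1_tC^\omega_x$ norm tends to $0$ as $m\to\infty$. Since $r\leq C\omega(r)$ for bounded $r$, so does its $C^\omega$ norm in the variables $(t,x)$ jointly.

Enumerate the open subintervals of $(0,1)$ with rational endpoints. In the $n$-th one choose an interval $[s_n,s_n']$, with $s_n<s_n'$, that contains none of $s_1,\dots,s_{n-1}$. We construct fields $v_n$ on $[0,1]\times\T^2$, starting from $v_0:=0$. Each $v_n$ will be continuous and divergence-free, smooth away from the times $s_1,\dots,s_n$, and smooth up to each of these times from the left. In particular it will be backward unique.

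Given $v_{n-1}$, let $\Phi_t$, $t\in[s_n,s_n']$, be its smooth flow starting at time $s_n$. For $m$ so large that $2^{-m}<s_n'-s_n$, set
\begin{align*}
v_n(t):=v_{n-1}(t)+(\Phi_t)_*z_m(t-s_n)\quad\mbox{on }[s_n,s_n'],\qquad v_n:=v_{n-1}\quad\mbox{elsewhere}.
\end{align*}
The backward flow of $v_n$ from $s_n'$ to $s_n$ is $\Phi_{s_n'}^{-1}$ followed by a backward flow of $z_m$, so it is collapsing. Let $\delta_n(t)$ be given by Lemma \ref{lem:stable} for $v_n$ on $[s_n,s_n']$. Let $\bar\delta_n$ be given by (S) for $v_n$ with $\varepsilon=1/n$.

Since $\Phi$ is smooth and does not depend on $m$, we have $\|v_n-v_{n-1}\|_{C^\omega([0,1]\times\T^2)}\to0$ as $m\to\infty$. We take $m$ so large that this norm is at most $2^{-n}$ and, for every $l<n$,
\begin{align*}
\|v_n-v_{n-1}\|_\infty\leq2^{-n}\bar\delta_l,\qquad\|v_n(t)-v_{n-1}(t)\|_\infty\leq2^{-n}\delta_l(t)\quad\mbox{for }t\in(s_l,s_l'].
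\end{align*}
The last requirement can be met because $s_l\notin[s_n,s_n']$.

The limit $v$ is divergence-free, belongs to $C^\omega([0,1]\times\T^2)$, and vanishes at $t=0,1$. For every $l$ we have $\|v-v_l\|_\infty\leq\bar\delta_l$. So two integral curves of $v$ that meet are within $2/l$ of each other at all earlier times. Hence $v$ is backward unique. By Lemma \ref{lem:stable}, its backward flow from $s_l'$ to $s_l$ is collapsing for every $l$.

Extend $v$ periodically in time. By Lemma \ref{lem:collapsing}($i$), its backward flow $Y_{t,s}$ is collapsing for \emph{all} $s<t$. Now define
\begin{align*}
u(x):=\big(v(x^3;x^1,x^2),1,0,\dots,0\big)\in C^\omega(\T^d,\R^d).
\end{align*}
This field is autonomous, divergence-free and backward unique. Its backward flow from time $t>0$ to time $0$ is
\begin{align*}
x\mapsto\big(Y_{x^3,x^3-t}(x^1,x^2),\,x^3-t,\,x^4,\dots,x^d\big).
\end{align*}
This map is collapsing by Fubini's theorem, and Lemma \ref{lem:collapsing}($ii$) gives \eqref{eq:singular}. \qed

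\subsection{Proof of Theorem \ref{thm:steady}($ii$)}
We follow the level-set approach of Alberti, Bianchini and Crippa \cite{ABC13,ABC14}. A \emph{triod} is a homeomorphic copy of the letter Y. We use three classical facts.
\begin{itemize}
\item A family of pairwise disjoint triods in the plane is at most countable \cite{Mo28}.
\item A locally connected metric continuum with more than one point and no triod is an arc or a simple closed curve \cite[8.40]{Na92}.
\item For a bounded Borel field, every weakly continuous solution $\mu_t$ of the continuity equation in the class of finite nonnegative measures is the family of time marginals of a measure on integral curves \cite[Theorem 3.4]{AC14}.
\end{itemize}

Let $Z:=\{u=0\}$, and let $\mu$ be the restriction of $\Leb^2$ to $\T^2\setminus Z$. Since $u\mu=u\Leb^2$, the measure $\mu$ is a stationary solution of the continuity equation. So there is a measure $\Pi$ on integral curves with all time marginals equal to $\mu$. By Fubini's theorem, $\Pi$-almost every curve is \emph{non-stopping}, meaning that it spends a negligible set of times in $Z$.

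It suffices to show that almost every $x\notin Z$ is the initial point of at most one non-stopping curve. In that case the disintegration of $\Pi$ with respect to the initial point consists of Dirac masses, and defines maps $X_t$ that preserve $\mu$. We complete them by setting $X_t(x):=x$ on $Z$.

Lift to $\R^2$, where $u=\nabla^\perp H$ with $H\in C^1$. Integral curves stay in level sets of $H$. Near a point outside $Z$, the level set is a $C^1$ graph, and the ODE on it reduces to a scalar autonomous equation with continuous nonvanishing right-hand side. Thus integral curves through such a point are locally injective, and locally unique in both time directions (see also \cite[Theorem 5.1]{SVZ13}). Each level set is negligible outside $Z$, and only countably many level sets contain a triod. We may therefore assume that the level set of $x\notin Z$ contains no triod.

Let $\gamma_1,\gamma_2$ be non-stopping curves starting at $x$. The union of their images is an arc or a simple closed curve. Write $\gamma_k=\pi\circ f_k$, where $\pi$ is a parametrization of the arc or the universal covering of the closed curve, and the $f_k$ are continuous real functions with $f_1(0)=f_2(0)$.

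We claim that $f=f_k$ is strictly monotone. It is constant on no interval. If $f(t_1)=f(t_2)$ with $t_1<t_2$, we may assume, up to a change of sign, that $f(t_3)>f(t_1)$ for some $t_3\in(t_1,t_2)$. The times spent outside $Z$ are dense, so there is $\lambda\in(f(t_1),f(t_3))$ with $\pi(\lambda)\notin Z$. Let $(t',t'')$ be the component of $\{f>\lambda\}$ that contains $t_3$. By local uniqueness, $f(t'+s)=f(t''+s)$ for small $|s|$. Hence $f>\lambda=f(t')$ on both sides of $t'$, which contradicts local injectivity.

The functions $f_1,f_2$ agree for small times. So we may assume that both are increasing and that $f_2(T)\leq f_1(T)$. Then $\gamma_2=\gamma_1\circ\kappa$, where $\kappa:=f_1^{-1}\circ f_2$ is continuous and increasing, with $\kappa(0)=0$. By local uniqueness, $\kappa$ is a translation on each component of $O:=\{t\in(0,T):\gamma_2(t)\notin Z\}$. Both curves are non-stopping, so
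\begin{align*}
\kappa(t)=|\kappa(O\cap[0,t])|=|O\cap[0,t]|=t.
\end{align*}
Thus $\gamma_1=\gamma_2$. \qed

\section{The affine case}

Here the singularity is placed on the line $x^1=0$. The coordinate $x^1$ plays the role of time, and the arrival time becomes a phase-space variable. The parameters of this section are unrelated to those of Section \ref{sec:switched}. We need a standard estimate for Pierrehumbert's random shears (compare \cite{BCZG23,CIRS25}), whose short proof we include.

\begin{lem}\label{lem:shear}
There are $L,K\geq1$ with the following property. Let $\zeta,\zeta'$ be independent and uniform in $[0,1)$. Let $S$ be the map of $\R^2\ni(p^+,p^-)$ that first adds $L\sin2\pi(p^+-\zeta)$ to $p^-$, and then adds $L\sin2\pi(p^--\zeta')$ to $p^+$. Then, in the maximum norm,
\begin{align*}
\EE\,|S(p)-S(p')|^{-1/4}\leq\tfrac12|p-p'|^{-1/4}+K\qquad\mbox{for all }p\neq p'.
\end{align*}
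\end{lem}
\begin{proof}
If $U$ is uniform in $[0,1)$, then $\EE|a+b\cos2\pi U|^{-1/4}\leq C_0\max\{|a|,|b|\}^{-1/4}$. This is clear for $|a|\geq2|b|$. Otherwise it holds because $|\{|\lambda+\cos2\pi U|\leq\varepsilon\}|\leq C\varepsilon^{1/2}$ uniformly in $\lambda$.

Let $(z^+,z^-):=p-p'$. The components of $S(p)-S(p')$ are
\begin{align*}
z_1^-=z^-+2L\sin(\pi z^+)\cos2\pi U,\qquad z_1^+=z^++2L\sin(\pi z_1^-)\cos2\pi U',
\end{align*}
with $U,U'$ independent and uniform modulo $1$. If $|p-p'|\leq1/(20L)$, then $|z^+|,|z_1^-|\leq1/2$. Using $|\sin\pi z|\geq2|z|$ for $|z|\leq1/2$, we get
\begin{align*}
\EE|z_1^+|^{-1/4}\leq C_0L^{-1/4}\,\EE|z_1^-|^{-1/4}\leq C_0^2L^{-1/4}|p-p'|^{-1/4}.
\end{align*}
Choose $L$ with $C_0^2L^{-1/4}\leq1/2$. For larger $|p-p'|$, use that $S$ is uniformly bi-Lipschitz.
\end{proof}

\subsection{The velocity field}
Represent $x^1$ in $[0,1)$. We record a crossing of a vertical line by the coordinates $(\tau,y):=(t-x^1,x^2)\in\R\times\T$, which are constant wherever $u=e_1$. Consider a vertical strip of width $\ell$. Let $\rho(x^1)\geq0$ be a rescaled copy of a fixed bump function, compactly supported inside the strip, with $\int\rho=1$. We use two divergence-free building blocks, both equal to $e_1$ near the edges of the strip.

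\emph{Twist.} For $\sigma\in\R$, let $u:=(1,\sigma\rho(x^1)(t-x^1))$. Crossing the strip maps $(\tau,y)$ to $(\tau,y+\sigma\tau)$.

\emph{Delay.} Let $g$ be smooth and $1$-periodic, with $\|\rho\|_\infty\|g'\|_\infty\leq1/2$. Define $H(x)$ implicitly by $x^2=H+\rho(x^1)g(H)$, and let
\begin{align*}
u:=(\partial_2H,-\partial_1H)=\frac{(1,\rho'(x^1)g(H))}{1+\rho(x^1)g'(H)}.
\end{align*}
Along integral curves $H$ is constant and $dt/dx^1=1+\rho g'(H)$. So crossing the strip maps $(\tau,y)$ to $(\tau+g'(y),y)$.

A twist by $\sigma$, a delay and a twist by $-\sigma$, in this order, produce the shear
\begin{align}\label{eq:shear}
(\tau,y)\mapsto(\tau,y)+g'(y+\sigma\tau)\,(1,-\sigma).
\end{align}

Let $j_0\geq2$ be large. For $j\geq j_0$ set $\sigma_j:=2^{-j^2}$, $r_j:=2^{-j^3}$ and $n_j:=(j+1)^3$. Divide $\{2^{-j-1}\leq x^1\leq2^{-j}\}$ into $6n_j$ strips of equal width $\ell_j$. Fill them with $2n_j$ shears \eqref{eq:shear}, taking alternately $\sigma=\sigma_j$ and $\sigma=-\sigma_j$ from left to right, and
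\begin{align*}
g(y):=\frac{Lr_j^2}{4\pi\sigma}\cos2\pi(y/r_j-\zeta).
\end{align*}
All the phases $\zeta$ are independent and uniform. Set $u:=e_1$ on the rest of the torus. In the variables $p^\pm:=(y\pm\sigma_j\tau)/r_j$, crossing $\{2^{-j-1}\leq x^1\leq2^{-j}\}$ is a composition of $n_j$ independent copies of the map in Lemma \ref{lem:shear}.

\subsection{Proof of Theorem \ref{thm:affine}}
The twists contribute $(t-x^1)a(x^1)e_2$ to $u-e_1$, where $a=\sum\pm\sigma_j\rho$. The function $a$ is smooth on $\T$ and flat at $0$, because $\sigma_j\ell_j^{-m}\to0$ for every $m$. On a delay strip with index $j$,
\begin{align*}
|u-e_1|\leq Cr_j\sigma_j^{-1}\ell_j^{-3},\qquad|\nabla u|\leq C\sigma_j^{-1}\ell_j^{-3}.
\end{align*}
So the $C^\alpha$ norms of the delays add up to at most $C\sum_jn_jr_j^{1-\alpha}\sigma_j^{-1}\ell_j^{-3}$, which is finite for every $\alpha<1$. Thus $u=u_0+tu_1$ has the stated regularity, with $u_1=a(x^1)e_2$.

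We have $2/3\leq u^1\leq2$. The field is smooth away from $\{x^1=0\}$ and equals $e_1$ immediately to the left of this line. Hence $u$ is backward unique.

Let $F_N$ be the crossing map from $x^1=2^{-N}$ to $x^1=2^{-j_0}$. Since $1/r_j$ and $\sigma_j/r_j$ are integers, $F_N$ descends to a measure-preserving homeomorphism of $\T^2\ni(\tau,y)$. The shears with index $j$ together move points by at most $Cn_jr_j/\sigma_j$. The sum of these bounds is less than $1/10$ for large $j_0$. So $F_N^{-1}$ converges uniformly to a map $Y$, whose lift $\tilde Y$ to $\R\times\T$ is the backward crossing map from $x^1=2^{-j_0}$ to $x^1=0$.

We apply Lemma \ref{lem:criterion} with rectangles of sides $r_N/\sigma_N$ and $r_N$. The maximum norm in the variables $p^\pm$ with index $j$ is $|(\tau,y)|_j=(|y|+\sigma_j|\tau|)/r_j$, and $|\cdot|_j\geq r_{j+1}|\cdot|_{j+1}$. Let $\Delta_j\in\R^2$ be the difference of the two lifted points at $x^1=2^{-j}$. Then $\EE|\Delta_N|_N^{-1/4}\leq C$, and Lemma \ref{lem:shear} gives
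\begin{align*}
\EE|\Delta_j|_j^{-1/4}\leq2^{-n_j}r_{j+1}^{-1/4}\,\EE|\Delta_{j+1}|_{j+1}^{-1/4}+2K\leq\tfrac12\,\EE|\Delta_{j+1}|_{j+1}^{-1/4}+2K.
\end{align*}
So $\EE|\Delta_{j_0}|^{-1/4}$ is bounded uniformly in $N$. Since $|\Delta_{j_0}|<1/2$, this number is also the distance on $\T^2$, and \eqref{eq:tight} follows. Fix a realization for which $Y$ is collapsing. Cutting a compact set into pieces of small diameter, we see that $\tilde Y$ too is injective on no compact set of positive measure.

Let $X$ be a selection and $t\in(0,T]$. Set $s:=\min\{t,1/4\}$ and $A:=\{x:x^1\in(-s,0)\}$. An integral curve starting at $x\in A$ crosses $x^1=0$ with coordinates $(-x^1,x^2)$, and at time $s$ it lies in $(0,1)\times\T$. For a point of $(0,1)\times\T$, consider the integral curve that passes through it at time $s$, and let $\Theta$ give the coordinates of its crossing of $x^1=2^{-j_0}$. In this strip $u$ is smooth and $u^1\geq2/3$, so $\Theta$ is a local diffeomorphism. For almost every $x\in A$,
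\begin{align*}
\tilde Y(\Theta(X_s(x)))=(-x^1,x^2).
\end{align*}
By Lusin's theorem, almost all of $A$ is covered by countably many compact sets $E$ on which this identity holds and $X_s$ is continuous. The map $\tilde Y$ is injective on the compact set $\Theta(X_s(E))$. So this set is negligible, and hence so is $X_s(E)$.

Thus $X_s$ sends almost all of $A$ into a negligible Borel set $\mathcal N$. Since $X_s=Y_{t,s}\circ X_t$ almost everywhere, $X_t$ sends almost all of $A$ into $Y_{t,s}^{-1}(\mathcal N)$, which is also negligible. As $|A|=s>0$, the measure $(X_t)_\sharp\Leb^2$ is not absolutely continuous. \qed

\end{document}
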